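\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\pmb{e}}
\newcommand{\x}{\pmb{x}}
\newcommand{\y}{\pmb{y}}
\newcommand{\xu}{\pmb{u}}
\newcommand{\X}{\pmb{X}}
\newcommand{\Y}{\pmb{Y}}
\newcommand{\Z}{\pmb{Z}}
\newcommand{\B}{\pmb{B}}
\newcommand{\pp}{\pmb{\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
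\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Low-Rank Toeplitz Matrix Restoration: Optimal Sample Size under Minimal Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that nuclear norm minimization stably recovers every symmetric Toeplitz matrix $\X_0\in\R^{n\times n}$ of rank at most $r$ from $O(r\log(en/r))$ rank-one measurements, with exponentially small failure probability. The i.i.d.\ entries of the sensing vectors need only have mean zero and finite nonzero variance. The previous bound, due to Huang and Li, was $O(r\log^2n)$ and required subgaussian entries. Both the sample size and the hypothesis are optimal: for $2\le r\le n$ no algorithm achieves stable recovery with a sample size of smaller order, and the statement is false for every other law of the entries. The proof combines a dyadic Fourier expansion of Toeplitz matrices with an exponential inequality for quadratic forms that uses only two moments.
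\end{abstract}

\section{Introduction}

The covariance matrix of a stationary signal is Toeplitz, and it has low rank when the power of the signal sits at a few frequencies. In array processing and spectrum sensing, such a matrix often has to be estimated from a small number of energy measurements \cite{CCG}.

Let $\mT$ be the space of real symmetric Toeplitz $n\times n$ matrices. We consider the problem of recovering $\X_0\in\mT$ from
\begin{equation*}
b_k=\pp_k\tp\X_0\pp_k+e_k,\qquad k=1,\ldots,m.
\end{equation*}
The sensing vectors $\pp_k$ are independent copies of a random vector $\pp\in\R^n$ whose entries are i.i.d.\ copies of a real random variable $\xi$. Our only assumption on its law is
\begin{equation}\label{mom}
\E\xi=0\quad\text{and}\quad\E\xi^2=1,
\end{equation}
and we write $\kappa:=\E|\xi|\in(0,1]$. With $\mA(\X):=(\pp_k\tp\X\pp_k)_{k=1}^m$, the data are $\pmb{b}=\mA(\X_0)+\e$. Given a noise bound $\norm{\e}_{\ell_p}\le\eta$, the estimator is a solution $\widehat{\X}$ of
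\begin{equation}\label{model}
\begin{array}{ll}
\text{minimize}&\quad\norm{\X}_*\\
\text{subject to}&\quad\norm{\mA(\X)-\pmb{b}}_{\ell_p}\le\eta,\quad\X\in\mT.
\end{array}
\end{equation}

We first review what is known. Chen, Chi and Goldsmith \cite{CCG} proved that $O(r\log^{10}n)$ measurements suffice for positive semidefinite Toeplitz matrices of rank $r$, for a subclass of subgaussian laws. Huang and Li \cite{HL24} lowered this to $O(r\log^2n)$, covered all subgaussian laws, and obtained failure probability $e^{-cm}$. To our knowledge, theirs is the best bound available for (\ref{model}). They later treated entries with $4+\delta$ moments \cite{HL26}, but without Toeplitz structure, where $O(rn)$ measurements are used.

The order $r\log^2n$ also appears in the recovery of low-rank Hankel matrices from Gaussian linear measurements \cite{CQXY,WCXY}. In that setting, Heckel and Soltanolkotabi \cite{HS} reach $r\log n$ with an atomic norm, provided that the frequencies are separated. The arguments of \cite{HL24,CQXY,WCXY} pass through the spectral norm of a random structured matrix. For Gaussian Hankel matrices, a sharper estimate of this norm, which saves one logarithm, follows from Nishry and Paquette \cite[Theorem 1.7]{NP}. However, this route always gives $r$ times a quantity independent of $r$, so it cannot produce the factor $\log(en/r)$ familiar from sparse recovery. The following question remains.

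\medskip
\noindent\textbf{Question.} How many measurements does (\ref{model}) need, and for which laws of $\xi$?
\medskip

We answer both parts. Let $\sigma_1(\X)\ge\cdots\ge\sigma_n(\X)$ be the singular values of $\X$, and put $\norm{\X}_{*,r}:=\sum_{i>r}\sigma_i(\X)$. This quantity vanishes when $\X$ has rank at most $r$.

\begin{theorem}\label{thm}
Assume (\ref{mom}), and let $1\le r\le n$ and
\begin{equation*}
m\ge Lr\log(en/r).
\end{equation*}
Then, with probability at least $1-\exp(-c\kappa^4m)$, the following holds simultaneously for all $\X_0\in\mT$, $p\in[1,\infty]$, $\eta\ge0$ and $\norm{\e}_{\ell_p}\le\eta$. Every solution $\widehat{\X}$ of (\ref{model}) satisfies
\begin{equation}\label{error}
\norm{\widehat{\X}-\X_0}_F\le\max\left\{\frac{\norm{\X_0}_{*,r}}{\sqrt r},\ D\frac{\eta}{m^{1/p}}\right\}.
\end{equation}
Here $L=C\kappa^{-26}$ and $D=C\kappa^{-9}$, and $c,C>0$ are absolute constants.
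\end{theorem}

\begin{remark}
H\"older's inequality gives $\kappa\ge(\E\xi^4)^{-1/2}$, so Theorem \ref{thm} contains \cite[Theorem 1]{HL24}. The proof uses only the feasibility of $\widehat{\X}$ and the inequality $\norm{\widehat{\X}}_*\le\norm{\X_0}_*$. Hence, when $\X_0\succeq0$, the constraint $\X\succeq0$ of \cite{CCG} may be added.
\end{remark}

\begin{remark}
We have not optimized the powers of $\kappa$ in $L$ and $D$, but the power in the failure probability is sharp. Let $\xi$ take the values $\pm1/\kappa$ with probability $\kappa^2/2$ each, and let it vanish otherwise. Let
\begin{equation}\label{corner}
\X_\star\in\mT\ \text{have entries $1$ in positions $(1,n)$ and $(n,1)$, and $0$ elsewhere}
\end{equation}
(for $n\ge2$). This matrix has rank two, and $\mA(\X_\star)=\pmb{0}$ with probability $(1-\kappa^4)^m$.
\end{remark}

The next theorem shows that the sample size is optimal, both for nuclear norm minimization with arbitrary measurements and for arbitrary algorithms with our measurements.

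\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that the following hold for all $m\ge1$.
\begin{itemize}
\item[(a)] Let $4\le r\le n$, and let $\mB:\mT\to\R^m$ be any linear map. Suppose that every $\X_0\in\mT$ of rank at most $r$ minimizes $\norm{\X}_*$ over $\{\X\in\mT:\mB(\X)=\mB(\X_0)\}$. Then $m\ge cr\log(en/r)$.
\item[(b)] Assume (\ref{mom}), and let $2\le r\le n$, $p\in[1,\infty]$ and $D\ge1$. Suppose that, with probability at least $1/2$, there is a map $\Delta$ such that
\begin{equation*}
\norm{\Delta(\mA(\X_0)+\e,\eta)-\X_0}_F\le D\eta/m^{1/p}
\end{equation*}
whenever $\X_0\in\mT$ is positive semidefinite of rank at most $r$ and $\norm{\e}_{\ell_p}\le\eta$. Then $m\ge cr\log(en/r)/\log(2D)$.
\end{itemize}
\end{theorem}

The case $r=1$ is degenerate, since the rank-one matrices in $\mT$ lie on two lines. Our last theorem shows that, up to rescaling $\xi$, the hypothesis (\ref{mom}) is also necessary.

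\begin{theorem}\label{iff}
For an arbitrary real random variable $\xi$, the following are equivalent.
\begin{itemize}
\item[(i)] $0<\E\xi^2<\infty$ and $\E\xi=0$.
\item[(ii)] There are $L,c>0$ such that, whenever $1\le r\le n$ and $m\ge Lr\log(en/r)$, program (\ref{model}) with $\eta=0$ recovers all $\X_0\in\mT$ of rank at most $r$ with probability at least $1-e^{-cm}$.
\end{itemize}
Moreover, if $\E\xi^2<\infty$, $\E\xi\ne0$ and $m\le n^{1/40}$, then the program with $\eta=0$ fails to recover $\X_\star$ with probability tending to one as $n\to\infty$.
\end{theorem}

It may be surprising that two moments are enough. For basis pursuit with i.i.d.\ entries, no fixed number of moments guarantees recovery at the optimal sample size \cite{LM}. The difference is that the Toeplitz constraint averages the products $\xi_i\xi_j$ along diagonals. On the other hand, Theorem \ref{iff} shows that centering is essential: random $0/1$ masks need polynomially many measurements already at rank two.

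As in \cite{HL24}, the proof of Theorem \ref{thm} applies the small ball method to a cone of Toeplitz matrices. It has three further ingredients. The first is a small ball estimate that needs no fourth moment. The second is an expansion of a Toeplitz matrix into $O(n)$ Fourier coefficients whose $\ell_1$-norm is controlled by the nuclear norm; it takes the place of the spectral norm estimate. This expansion is an elementary finite version of one half of Peller's description of trace class Hankel operators \cite{Peller}, which was used for system identification in \cite{SBTR}. The third is an exponential bound for the resulting quadratic forms, valid on a single event whose probability does not deteriorate with $n$. Theorem \ref{lower} follows from the packing argument of \cite{FPRU} applied to circulant matrices. For Theorem \ref{iff} we build a competitor to $\X_\star$ from a Riesz product, as in the classical proof of Sidon's theorem on lacunary series.

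\section{Proofs}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\{\varepsilon_k\}$ are independent random signs, independent of all other variables. For $\Z\in\mT$ we write $\Z_{i,j}=z_{|i-j|}$, and $\Z^\circ:=\Z-z_0\pmb{I}$ is the off-diagonal part. If (\ref{mom}) holds, then
\begin{equation}\label{var}
\E(\pp\tp\Z^\circ\pp)^2=2\norm{\Z^\circ}_F^2.
\end{equation}
For $\theta\in\R$, let $\pmb{C}_\theta\in\mT$ have entries $n^{-1}\cos(2\pi\theta(i-j))$. Then
\begin{equation}\label{period}
\x\tp\pmb{C}_\theta\x=\frac1n\Big|\sum_{l=1}^nx_le^{2\pi\mathrm{i}l\theta}\Big|^2\quad(\x\in\R^n),\qquad\norm{\pmb{C}_\theta}_*=\Tr\pmb{C}_\theta=1.
\end{equation}

\subsection{Preliminaries}

We quote two classical results. The first is Bernstein's inequality in moment form, obtained by integrating the tail bound in \cite[Theorem 2.8.1]{Ver}.

\begin{lemma}\label{bernstein}
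Let $X_1,\ldots,X_m$ be independent and centered, with $\E e^{|X_k|/B}\le5$. Then, for $q\ge1$,
\begin{equation*}
\Big(\E\Big|\frac1m\sum_{k=1}^mX_k\Big|^q\Big)^{1/q}\le CB\Big(\sqrt{\frac qm}+\frac qm\Big).
\end{equation*}
\end{lemma}

The second is Esseen's bound on the concentration function \cite{Esseen}; see also \cite[Chapter 2]{Petrov}.

\begin{lemma}\label{esseen}
Let $X_1,\ldots,X_d$ be independent real random variables, and let $X_i'$ be an independent copy of $X_i$. Then, for $\lambda>0$,
\begin{equation*}
\PP\Big(\Big|\sum_iX_i\Big|\le\lambda\Big)\le C\lambda\Big(\sum_i\E\min\{(X_i-X_i')^2,\lambda^2\}\Big)^{-1/2}.
\end{equation*}
\end{lemma}

We also need a version of Mendelson's small ball method \cite{KM,Tropp} whose exponent is linear in the small ball probability. The classes to which we apply it are continuously parametrized by a subset of $\mT$, so suprema may be taken over a countable subclass.

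\begin{lemma}\label{method}
Let $\alpha,\beta>0$, and let $\mathcal{H}$ be a class of real functions on $\R^n$ such that
\begin{equation*}
\inf_{f\in\mathcal{H}}\PP(|f(\pp)|\ge\alpha)\ge\frac\beta2\quad\text{and}\quad\E\sup_{f\in\mathcal{H}}\Big|\frac1m\sum_{k=1}^m\varepsilon_kf(\pp_k)\Big|\le\frac{\alpha\beta}{64}.
\end{equation*}
Then $\inf_{f\in\mathcal{H}}\frac1m\sum_k|f(\pp_k)|\ge\alpha\beta/4$ with probability at least $1-e^{-\beta m/256}$.
\end{lemma}

\begin{proof}
For each $f$, choose $\lambda_f\in(0,1]$ so that $\psi_f:=\lambda_f\min\{|f|,\alpha\}$ has mean exactly $\alpha\beta/2$. Then $0\le\psi_f\le\min\{|f|,\alpha\}$, and the variance of $\psi_f$ is at most $v:=\alpha^2\beta/2$. Let
\begin{equation*}
S:=\sup_f\Big|\frac1m\sum_k\psi_f(\pp_k)-\frac{\alpha\beta}2\Big|.
\end{equation*}
Since $\lambda_f\le1$, symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give $\E S\le4\cdot\alpha\beta/64$. Bousquet's inequality \cite{Bousquet}, for centered functions bounded by $\alpha$ and of variance at most $v$, yields
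\begin{equation*}
\PP\Big(S>2\E S+\sqrt{2vx/m}+\frac{4\alpha x}{3m}\Big)\le e^{-x},\qquad x>0.
\end{equation*}
For $x=\beta m/256$ the threshold is at most $\alpha\beta(\frac18+\frac1{16}+\frac1{192})<\alpha\beta/4$.
\end{proof}

\subsection{Descent Cone Analysis}

Define
\begin{equation*}
\mK_r:=\{\Z\in\mT:\norm{\Z}_F=1,\ \norm{\Z}_*\le4\sqrt r\}.
\end{equation*}
The following standard reduction (compare \cite{KKRT}) shows that it is enough to bound $\mA$ from below on this set.

\begin{proposition}\label{cone}
Let $\X_0,\Z\in\mT$ satisfy $\norm{\X_0+\Z}_*\le\norm{\X_0}_*$. If $\norm{\Z}_F>\norm{\X_0}_{*,r}/\sqrt r$, then $\Z/\norm{\Z}_F\in\mK_r$.
\end{proposition}

\begin{proof}
By Mirsky's inequality \cite{Mirsky},
\begin{equation*}
\norm{\X_0}_*\ge\norm{\X_0+\Z}_*\ge\sum_{i=1}^n|\sigma_i(\X_0)-\sigma_i(\Z)|.
\end{equation*}
Bound the $i$-th term below by $\sigma_i(\X_0)-\sigma_i(\Z)$ for $i\le r$, and by its negative for $i>r$. This gives $\norm{\Z}_{*,r}\le\sum_{i\le r}\sigma_i(\Z)+2\norm{\X_0}_{*,r}$. Hence
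\begin{equation*}
\norm{\Z}_*\le2\sqrt r\norm{\Z}_F+2\norm{\X_0}_{*,r}\le4\sqrt r\norm{\Z}_F.\qedhere
\end{equation*}
\end{proof}

Our first ingredient extends the small ball estimate \cite[Theorem 2]{HL24} to all laws satisfying (\ref{mom}).

\begin{theorem}\label{small}
Assume (\ref{mom}), and set $\alpha:=\kappa^5/1536$ and $\beta:=\kappa^4/576$. Then
\begin{equation*}
\PP(|\pp\tp\Z\pp|\ge\alpha)\ge\beta\quad\text{for all $\Z\in\mT$ with $\norm{\Z}_F=1$}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\delta:=\norm{\Z^\circ}_F$. We distinguish two cases.

\textbf{Case 1: $\delta\ge\kappa^3/64$.} Averaging over all $I\subset\{1,\ldots,n\}$, we find one for which the block $\B:=\Z_{I\times I^c}$ has $\norm{\B}_F\ge\delta/2$. Split $\pp=(\x,\y)$ accordingly, let $(\x',\y')$ be an independent copy, and write $f(\x,\y)=\pp\tp\Z\pp$. Then
\begin{equation}\label{four}
f(\x,\y)-f(\x',\y)-f(\x,\y')+f(\x',\y')=2T,
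\end{equation}
where $T:=(\x-\x')\tp\B(\y-\y')$ satisfies $\E T^2=4\norm{\B}_F^2$.

The entries of $\x-\x'$ and $\y-\y'$ are independent and symmetric, and their first absolute moment is at least $\kappa$. Conditioning on their signs and using Jensen's inequality, we get $\E|T|\ge\kappa^2\E|\pmb{\varepsilon}\tp\B\pmb{\varepsilon}'|$, where $\pmb{\varepsilon},\pmb{\varepsilon}'$ are independent sign vectors. The last form has second moment $\norm{\B}_F^2$ and fourth moment at most $9\norm{\B}_F^4$. H\"older's inequality therefore gives $\E|T|\ge\kappa^2\norm{\B}_F/3$, and the Paley--Zygmund inequality gives
\begin{equation*}
\PP(|T|\ge\kappa^2\norm{\B}_F/6)\ge\kappa^4/144.
\end{equation*}
On this event, one of the four identically distributed terms in (\ref{four}) has modulus at least $\kappa^2\delta/24\ge\alpha$. A union bound proves the claim.

\textbf{Case 2: $\delta<\kappa^3/64$.} Now $nz_0^2=1-\delta^2$, so $n|z_0|\ge1/2$. The variable $V:=\norm{\pp}_{\ell_1}/n$ has $\E V=\kappa$ and $\E V^2\le1$. Thus $V\ge\kappa/2$ with probability at least $\kappa^2/4$, and in that case
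\begin{equation*}
|z_0|\norm{\pp}_{\ell_2}^2\ge n|z_0|V^2\ge\kappa^2/8.
\end{equation*}
By (\ref{var}), $\PP(|\pp\tp\Z^\circ\pp|>\kappa^2/16)\le512\delta^2/\kappa^4\le\kappa^2/8$. Hence $|\pp\tp\Z\pp|\ge\kappa^2/16\ge\alpha$ with probability at least $\kappa^2/8\ge\beta$.
\end{proof}

\subsection{Structured Random Process}

The short diagonals of a Toeplitz matrix involve only the first and last coordinates. We therefore list the coordinates in the order $1,n,2,n-1,\ldots$, and let $U_d$ be the set of the first $d$ of them. Our second ingredient is deterministic.

\begin{proposition}\label{expansion}
There are an index set $\mathcal{I}$ with $|\mathcal{I}|\le8n$, linear maps $c_a:\mT\to\C$, and quadratic forms $Y_a:\R^n\to\C$ ($a\in\mathcal{I}$) such that, for all $\Z\in\mT$ and $\x\in\R^n$,
\begin{gather}
\x\tp\Z\x=\frac{\norm{\x}_{\ell_2}^2}{n}\Tr\Z+\sum_{a\in\mathcal{I}}c_a(\Z)Y_a(\x),\label{identity}\\
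\sum_a|c_a(\Z)|\le3\norm{\Z}_*,\qquad\sum_a|c_a(\Z)|^2\le\frac32\norm{\Z}_F^2.\label{coef}
\end{gather}
Moreover, for each $a$ there is $d\le n$ such that $Y_a(\x)=\sum_{i<j}y_{ij}x_ix_j$, where $i,j$ range over $U_d$ and $|y_{ij}|\le16/d$.
\end{proposition}

\begin{proof}
Let $\mathcal{I}$ consist of the pairs $a=(s,\omega)$, where $s\in\{1,2,4,\ldots\}$, $s<n$, and $\omega^{4s}=1$. Then $|\mathcal{I}|\le8n$. Put
\begin{equation*}
I_s:=\{i\le n:s/4<i\le2s\},\qquad\xu_a:=\frac1{\sqrt{4s}}\big(\omega^i\one_{I_s}(i)\big)_{i=1}^n.
\end{equation*}
Let $\widetilde{\Z}$ be $\Z$ with its columns reversed. It has the same singular values as $\Z$, and $\widetilde{\Z}_{i,j}=z_{|n-t|}$ with $t=i+j-1$. Define $c_a(\Z):=\xu_a\tp\widetilde{\Z}\xu_a$, without complex conjugation.

\textbf{Step 1: Coefficient Bounds.} Each index $i$ lies in at most three of the sets $I_s$. By Parseval's identity at each scale,
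\begin{equation}\label{bessel}
\sum_a|\xu_a\tp\x|^2=\sum_s\sum_{i\in I_s}x_i^2\le3\norm{\x}_{\ell_2}^2.
\end{equation}
Write $\widetilde{\Z}=\sum_l\sigma_l\x_l\y_l\tp$ with unit vectors $\x_l,\y_l$ and $\sum_l\sigma_l=\norm{\Z}_*$. The Cauchy--Schwarz inequality and (\ref{bessel}) give the first bound in (\ref{coef}). Since $\norm{\xu_a}_{\ell_2}^2\le1/2$, we also have $|c_a(\Z)|^2\le\frac12\norm{\widetilde{\Z}\xu_a}_{\ell_2}^2$. Applying (\ref{bessel}) to each row of $\widetilde{\Z}$ gives the second bound.

\textbf{Step 2: Inversion.} Let $\nu_s(t)$ be the number of pairs $(i,j)\in I_s^2$ with $i+j-1=t$. Then
\begin{equation*}
c_{s,\omega}(\Z)=\frac1{4s}\sum_t\nu_s(t)z_{|n-t|}\omega^{t+1},
\end{equation*}
and only $1\le t\le4s-1$ contribute. Consider $t\in J_s:=\{t:s\le t<\min(2s,n)\}$. There are $t$ pairs of positive integers with $i+j-1=t$, and at most $s/2$ of them fall outside $I_s^2$. Thus $\nu_s(t)\ge s/2$, and Fourier inversion gives
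\begin{equation}\label{invert}
z_{n-t}=\frac1{\nu_s(t)}\sum_\omega c_{s,\omega}(\Z)\,\overline{\omega}^{\,t+1},\qquad t\in J_s.
\end{equation}
The sets $J_s$ partition $\{1,\ldots,n-1\}$, and
\begin{equation*}
\x\tp\Z^\circ\x=2\sum_{t=1}^{n-1}z_{n-t}\sum_{i=1}^tx_ix_{i+n-t}.
\end{equation*}
Substituting (\ref{invert}) proves (\ref{identity}) with
\begin{equation*}
Y_{s,\omega}(\x):=\sum_{t\in J_s}\frac{2\,\overline{\omega}^{\,t+1}}{\nu_s(t)}\sum_{i=1}^tx_ix_{i+n-t}.
\end{equation*}
This form involves only the coordinates in $U_d$ with $d=\min(4s,n)$. Each monomial occurs at most once, with a coefficient of modulus at most $4/s\le16/d$.
\end{proof}

Our third ingredient replaces the Hanson--Wright inequality for forms whose coefficients are uniformly small. Its starting point, inequality (\ref{selfnorm}) below, is a known self-normalized martingale bound; see \cite{BT,Delyon}.

\begin{lemma}\label{chaos}
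Let $\xi_1,\ldots,\xi_d$ be independent and satisfy (\ref{mom}). Let $Y=\sum_{j<i}y_{ij}\xi_i\xi_j$ with real coefficients $|y_{ij}|\le1/d$. For $M\ge1$, let $\Omega:=\{\sum_i\xi_i^2\le Md\}$. Then
\begin{equation*}
\E\exp\Big(\frac{|Y|\one_\Omega}{6M}\Big)\le5.
\end{equation*}
\end{lemma}

\begin{proof}
For all real $x$,
\begin{equation*}
e^{x-x^2/2}\le\frac1{1-x+x^2/2}\le1+x+\frac{x^2}2.
\end{equation*}
Hence $\E e^{t\xi_i-t^2\xi_i^2/2}\le e^{t^2/2}$ for every real $t$. Put $w_i:=1+\xi_i^2$. If each $t_i$ depends only on $\xi_1,\ldots,\xi_{i-1}$, successive conditioning yields
\begin{equation}\label{selfnorm}
\E\exp\Big(\sum_it_i\xi_i-\frac12\sum_it_i^2w_i\Big)\le1.
\end{equation}
Set $W:=2Md$, $V_i:=\sum_{j<i}y_{ij}\xi_j$ and $\Omega_i:=\{\sum_{j<i}w_j\le W\}$. On $\Omega$ we have $\sum_iw_i\le W$, so $\Omega\subset\Omega_i$.

\textbf{Step 1: Linear Forms.} By (\ref{selfnorm}) with $t_j=\lambda y_{ij}$ for $j<i$, we have
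\begin{equation*}
\E\big[e^{\lambda V_i}\one_{\Omega_i}\big]\le e^{\lambda^2W/(2d^2)},\qquad\lambda\in\R.
\end{equation*}
Let $u:=d^2/(4W)$, take $\lambda=g\sqrt{2u}$ with $g$ an independent standard Gaussian variable, and average over $g$. This gives
\begin{equation}\label{linear}
\E\big[e^{uV_i^2}\one_{\Omega_i}\big]\le\E e^{g^2/4}=\sqrt2.
\end{equation}

\textbf{Step 2: The Quadratic Form.} Let $\lambda=\pm1/(6M)$, so that $2\lambda^2\le u/W=1/(16M^2)$. We have $Y=\sum_iV_i\xi_i$. The Cauchy--Schwarz inequality and (\ref{selfnorm}) with $t_i=2\lambda V_i$ give
\begin{equation*}
\big(\E[e^{\lambda Y}\one_\Omega]\big)^2\le\E\Big[\exp\Big(\sum_i\frac{w_i}W\,uV_i^2\Big)\one_\Omega\Big]\le1+\sum_i\E\Big[\frac{w_i}We^{uV_i^2}\one_{\Omega_i}\Big].
\end{equation*}
The second inequality is convexity of the exponential, since the weights $w_i/W$ sum to at most one on $\Omega$. The variable $w_i$ has mean $2$ and is independent of $(V_i,\one_{\Omega_i})$. By (\ref{linear}), the right side is at most $1+2\sqrt2\,d/W<4$. Adding the bounds for the two signs of $\lambda$ and the contribution of $\Omega^c$ completes the proof.
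\end{proof}

A single event controls all scales at once. For $M\ge1$, define
\begin{equation*}
G:=\Big\{\x\in\R^n:\sum_{i\in U_d}x_i^2\le Md\ \text{for all}\ 1\le d\le n\Big\}.
\end{equation*}
The running averages of i.i.d.\ integrable variables form a reverse martingale. Doob's maximal inequality therefore gives
\begin{equation}\label{doob}
\PP(\pp\notin G)\le1/M.
\end{equation}

\begin{theorem}\label{width}
Assume (\ref{mom}). If $1\le r\le n$, $M\ge1$ and $m\ge\log(en/r)$, then
\begin{equation*}
\E\sup_{\Z\in\mK_r}\Big|\frac1m\sum_{k=1}^m\varepsilon_k\one_G(\pp_k)\,\pp_k\tp\Z\pp_k\Big|\le CM\sqrt{\frac{r\log(en/r)}m}.
\end{equation*}
\end{theorem}

\begin{proof}
We use (\ref{identity}). On $G$ we have $\norm{\x}_{\ell_2}^2/n\le M$, and on $\mK_r$ we have $|\Tr\Z|\le4\sqrt r$. So the trace term contributes at most $4M\sqrt{r/m}$. The remaining term is $\sum_ac_a(\Z)S_a$, where
\begin{equation*}
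S_a:=\frac1m\sum_{k=1}^m\varepsilon_k\one_G(\pp_k)Y_a(\pp_k).
\end{equation*}
Let $q:=2\log(en/r)\in[2,2m]$. Apply Lemma \ref{chaos} to the real and imaginary parts of $Y_a/16$; the corresponding event $\Omega$ contains $\{\pp\in G\}$. Lemma \ref{bernstein} then gives $(\E|S_a|^q)^{1/q}\le CM\sqrt{q/m}$, and so
\begin{equation*}
\E\Big(\sum_a|S_a|^q\Big)^{1/q}\le CM(8n)^{1/q}\sqrt{q/m}.
\end{equation*}
Let $q'$ be the conjugate exponent of $q$. Interpolating between the two bounds in (\ref{coef}), we get, for $\Z\in\mK_r$,
\begin{equation*}
\Big(\sum_a|c_a(\Z)|^{q'}\Big)^{1/q'}\le(12\sqrt r)^{1-2/q}\,2^{2/q}\le12\,r^{1/2-1/q}.
\end{equation*}
By H\"older's inequality, the remaining term contributes at most $CM(8n/r)^{1/q}\sqrt{rq/m}$. Finally, $(8n/r)^{1/q}\le\sqrt{8e}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Take $\alpha,\beta$ from Theorem \ref{small} and let $M:=2/\beta$. Consider the functions
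\begin{equation*}
f_{\Z}(\x):=\one_G(\x)\,\x\tp\Z\x,\qquad\Z\in\mK_r.
\end{equation*}
By Theorem \ref{small} and (\ref{doob}), $\PP(|f_{\Z}(\pp)|\ge\alpha)\ge\beta/2$. By Theorem \ref{width}, the second hypothesis of Lemma \ref{method} holds once
\begin{equation*}
m\ge C\Big(\frac M{\alpha\beta}\Big)^2r\log(en/r),
\end{equation*}
and $(M/(\alpha\beta))^2$ is an absolute multiple of $\kappa^{-26}$. Thus, with probability at least $1-e^{-\beta m/256}$, all $\Z\in\mK_r$ and $p\in[1,\infty]$ satisfy
\begin{equation}\label{conic}
\frac{\norm{\mA(\Z)}_{\ell_p}}{m^{1/p}}\ge\frac{\norm{\mA(\Z)}_{\ell_1}}m\ge\frac1m\sum_{k=1}^m|f_{\Z}(\pp_k)|\ge\frac{\alpha\beta}4.
\end{equation}
The set $G$ has now dropped out; the program itself discards no measurement.

On this event, let $\Z:=\widehat{\X}-\X_0$. Since $\X_0$ is feasible, $\norm{\X_0+\Z}_*\le\norm{\X_0}_*$ and $\norm{\mA(\Z)}_{\ell_p}\le2\eta$. If $\norm{\Z}_F>\norm{\X_0}_{*,r}/\sqrt r$, then Proposition \ref{cone} and (\ref{conic}) give
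\begin{equation*}
\norm{\Z}_F\le\frac8{\alpha\beta}\cdot\frac\eta{m^{1/p}}.
\end{equation*}
This proves (\ref{error}).\qed

\subsection{Proof of Theorem \ref{lower}}

Since $r\log(en/r)\le n$ and $m\ge1$, we may assume that $n\ge16$.

\textbf{Step 1: A Packing.} Let $s:=\max\{1,\lfloor r/16\rfloor\}$ and $d:=\lfloor n/(4s)\rfloor$. Then $r/32\le s\le r/2$, $d\ge4$ and $d\ge n/(4r)$. In particular, $en/r\le d^3$.

Split $\{1,\ldots,sd\}$ into $s$ groups of size $d$, and consider the $d^s$ sets $S$ that contain one element of each group. For a given $S$, at most $2^sd^{s/4}\le d^{3s/4}$ of these sets differ from it in fewer than $s/4$ groups. A greedy choice thus gives at least $d^{s/4}$ sets, any two of which differ in at least $s/4$ groups. Let $\mF$ be the family of the corresponding matrices $\X=\sum_{j\in S}\pmb{C}_{j/n}$. Then
\begin{equation}\label{size}
\log|\mF|\ge\frac s4\log d\ge cr\log(en/r).
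\end{equation}
For $1\le j<n/2$, the matrices $2\pmb{C}_{j/n}$ are mutually orthogonal projections of rank two. Hence all members of $\mF$ are positive semidefinite, have rank $2s\le r$, and have the same diagonal. For distinct $\X,\X'\in\mF$,
\begin{equation*}
\norm{\X}_*=s,\quad\norm{\X}_F^2=\frac s2,\quad\norm{\X-\X'}_*\ge\frac s2,\quad\norm{\X-\X'}_F^2\ge\frac s4.
\end{equation*}

\textbf{Step 2: Part (a).} Equip the range of $\mB$ with the quotient norm
\begin{equation*}
\norm{\y}:=\min\{\norm{\Z}_*:\Z\in\mT,\ \mB(\Z)=\y\}.
\end{equation*}
By assumption, $\norm{\mB(\Z)}=\norm{\Z}_*$ whenever $\Z\in\mT$ has rank at most $r$. As $r\ge4$, we have $4s\le r$, so this applies to the members of $\mF$ and to their differences. The open balls of radius $s/4$ about the points $\mB(\X)$, $\X\in\mF$, are therefore disjoint and lie in the ball of radius $5s/4$ about the origin. Comparing volumes gives $|\mF|\le5^m$, and (\ref{size}) proves (a).

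\textbf{Step 3: Part (b).} Consider the matrices $\Y=\X/\sqrt s$, $\X\in\mF$, whose mutual Frobenius distances are at least $1/2$. By (\ref{var}), $\E\norm{\mA(\Y^\circ)}_{\ell_1}\le m$. So, with probability at least $2/3$, the average of $\norm{\mA(\Y^\circ)}_{\ell_1}$ over the family is at most $3m$. Fix a realization for which this holds and $\Delta$ exists. At least half of the matrices then satisfy $\norm{\mA(\Y^\circ)}_{\ell_1}\le6m$.

Let $\delta:=1/(4D)$. Suppose that $\norm{\mA(\Y)-\mA(\Y')}_{\ell_\infty}\le\delta$ for some $\Y\ne\Y'$. Applying $\Delta$ to the midpoint of these two vectors, with $\eta=\delta m^{1/p}/2$, gives $\norm{\Y-\Y'}_F\le D\delta=1/4$, a contradiction. Since all the diagonals agree, it follows that the cubes of side $\delta$ centered at the points $\mA(\Y^\circ)$ are disjoint. At least half of them lie in the $\ell_1$-ball of radius $7m$, whose volume is $(14m)^m/m!\le(14e)^m$. Hence $|\mF|\le2(56eD)^m$, and (\ref{size}) proves (b).\qed

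\subsection{Proof of Theorem \ref{iff}}

The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{thm} after rescaling $\xi$. For the converse we use the matrix $\X_\star$ of (\ref{corner}), which has $\norm{\X_\star}_*=2$ and $\pp\tp\X_\star\pp=2\xi_1\xi_n$. We will reproduce its measurements by a combination of the matrices $\pmb{C}_\theta$ that has nuclear norm at most one.

The coefficients come from the next lemma. For a function $f$ on a finite set $\Theta$, let $\Av f$ denote its average. The reweighting in Step 1 of the proof is modeled on the leverage score reweighting of \cite{Cohen}.

\begin{lemma}\label{riesz}
Let $q$ be a positive integer, $\omega:=e^{2\pi\mathrm{i}/q}$, and let $\Theta$ be a set of $N$ integers in $(0,q/4)$. Let $R\ge2^{10}$. For $k=1,\ldots,m$, fix $A_k:\Theta\to\R$, $F_k:\Theta\to\C$ and $b_k\in\R$ such that $|b_k|\le\sqrt R$ and $|F_k|\ge R$ on at least half of $\Theta$. Let $a_1,\ldots,a_m$ be independent and uniform on $\{0,\ldots,q-1\}$. Then, with probability at least $1-Cm^8e^{512m/R}/N$, there is $\psi:\Theta\to\R$ with $\Av|\psi|\le1$ and
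\begin{equation}\label{interp}
\frac1N\sum_{j\in\Theta}\psi(j)\Big(A_k(j)+\re\big(\omega^{a_kj}F_k(j)\big)\Big)=b_k,\qquad k=1,\ldots,m.
\end{equation}
\end{lemma}

\begin{proof}
We divide the argument into three steps.

\textbf{Step 1: Removing Peaks.} Choose $w:\Theta\to[0,1]$ to maximize $\Av w$ subject to
\begin{equation*}
w(j)|F_k(j)|\le R+4m\mu_k\quad\text{for all }j,k,\qquad\text{where }\mu_k:=\Av(w|F_k|).
\end{equation*}
The feasible set is compact and contains $0$. If $w(j)<1$, then one of the $m$ constraints at $j$ is an equality; otherwise we could increase $w(j)$, which only relaxes the constraints at other points. By Markov's inequality, for each $k$ equality holds on at most a fraction $1/(4m)$ of $\Theta$. Hence $w=1$ on at least three quarters of $\Theta$, and $\mu_k\ge R/4$. Consequently, $\rho_k:=w|F_k|/\mu_k$ and $t_k:=b_k/\mu_k$ satisfy
\begin{equation*}
0\le\rho_k\le8m,\qquad\Av\rho_k=1,\qquad|t_k|\le4/\sqrt R.
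\end{equation*}

Put $g_k(j):=\cos(2\pi a_kj/q+\arg F_k(j))$, with $\arg0:=0$, and $h_k:=\rho_kg_k$. Let $v_1,\ldots,v_{m'}$, where $m'\le m$, be an orthonormal basis of the span of the functions $wA_k$ for the inner product $\Av(ff')$. The functions $w$, $\rho_k$ and $v_i$ are not random. It suffices to find $\phi:\Theta\to\R$ with
\begin{equation}\label{target}
\Av|\phi|\le1,\qquad\Av(\phi h_k)=t_k,\qquad\Av(\phi v_i)=0\qquad\text{for all }k,i,
\end{equation}
because $\psi:=w\phi$ then satisfies (\ref{interp}).

\textbf{Step 2: An Approximate Solution.} Let $\tau_k:=8t_k$, so that $|\tau_k|\le32/\sqrt R\le1$. Define
\begin{equation*}
\Pi:=\prod_{k=1}^m(1+\tau_kg_k)\ge0,\qquad\Pi_k:=\prod_{l\ne k}(1+\tau_lg_l),\qquad\phi_0:=\frac{\Pi-1}4.
\end{equation*}
Because $\Theta\subset(0,q/4)$, we have $\E g_k(j)=0$ and $\E g_k(j)^2=1/2$. For the same reason, the values of $g_k$ at distinct points are uncorrelated, and so are those of $g_k^2-1/2$. The functions $g_1,\ldots,g_m$ are independent. Hence each of the random functions
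\begin{equation*}
g_k,\qquad g_k^2-\tfrac12,\qquad\Pi-1,\qquad\Pi_k-1
\end{equation*}
has centered, pairwise uncorrelated values, of variance at most $\Lambda:=e^{512m/R}$. If $X$ is one of them and $y$ is a function independent of $X$, then
\begin{equation}\label{second}
\E\big(\Av(yX)\big)^2\le\frac\Lambda N\,\E\Av(y^2).
\end{equation}

Consider the following quantities, of which there are at most $6m^2$:
\begin{gather*}
\Av\Pi-1,\qquad\Av(\phi_0v_i),\qquad\Av(h_kv_i),\qquad\Av(h_kh_l)\quad(k\ne l),\\
\Av(h_kg_k)-\tfrac12,\qquad\Av(\phi_0h_k)-t_k.
\end{gather*}
Each has second moment at most $Cm^4\Lambda/N$. For the first five types this is immediate from (\ref{second}) and $\rho_k\le8m$. For the last type, the identity $\Pi-1=\tau_kg_k+(1+\tau_kg_k)(\Pi_k-1)$ gives
\begin{equation*}
\Av(\phi_0h_k)-t_k=\frac{\tau_k}4\Big(\Av(h_kg_k)-\frac12\Big)+\frac14\Av\big(h_k(1+\tau_kg_k)(\Pi_k-1)\big),
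\end{equation*}
and (\ref{second}) applies to both terms. By Chebyshev's inequality, all these quantities have modulus at most $\delta:=1/(100m)$, except with probability $Cm^8\Lambda/N$.

\textbf{Step 3: Correction.} On this event, $\Av(h_k^2)\ge(\Av(h_kg_k))^2\ge1/5$, since $|g_k|\le1$. The Gram matrix of the functions $h_k$ and $v_i$ therefore has smallest eigenvalue at least $1/5-2m\delta\ge1/10$. So there is $\phi_1$ in their span with
\begin{equation*}
\Av(\phi_1h_k)=t_k-\Av(\phi_0h_k),\qquad\Av(\phi_1v_i)=-\Av(\phi_0v_i),
\end{equation*}
and $\Av(\phi_1^2)\le10\cdot2m\delta^2\le1/500$. As $\Pi\ge0$, we also have $\Av|\phi_0|\le(2+\delta)/4$. Thus $\phi:=\phi_0+\phi_1$ satisfies (\ref{target}).
\end{proof}

We now prove the rest of Theorem \ref{iff}. Suppose that (i) fails. If $\xi$ is constant, then the matrix with all entries equal to $2/n^2$ has the same measurements as $\X_\star$ and nuclear norm $2/n$, so recovery always fails for $n\ge2$. We may thus assume that $\xi$ is not constant and that either $\E\xi^2=\infty$, or $\E\xi^2<\infty$ and $\mu:=\E\xi\ne0$.

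For large $n$, let
\begin{equation*}
q:=\lfloor2n/3\rfloor,\qquad I:=\{2,\ldots,q+1\},\qquad\Theta:=\{j\ \text{odd}:1\le j\le n^{1/4}\}.
\end{equation*}
Then $1,n\notin I$, $\Theta\subset(0,q/4)$ and $N=|\Theta|\ge n^{1/4}/3$. With $\omega=e^{2\pi\mathrm{i}/q}$, set
\begin{equation*}
P(j):=\frac1{\sqrt n}\sum_{i\in I}\xi_i\omega^{ij},\qquad Q(j):=\frac1{\sqrt n}\sum_{i\notin I}\xi_i\omega^{ij}.
\end{equation*}
By (\ref{period}),
\begin{equation}\label{split}
\pp\tp\pmb{C}_{j/q}\pp=A(j)+\re F(j),\qquad A:=|P|^2+|Q|^2,\quad F:=2P\overline{Q}.
\end{equation}

\textbf{Step 1: The Cross Term Is Large.} We claim that there are numbers $R_n\to\infty$ with
\begin{equation}\label{large}
\max_{j\in\Theta}\PP(|F(j)|<R_n)\to0.
\end{equation}
Let $H(\lambda):=\E\min\{(\xi-\xi')^2,\lambda^2\}$, where $\xi'$ is an independent copy of $\xi$. Each of the sums defining $P(j)$ and $Q(j)$ has at least $n/3$ terms. So, in each sum, either the real parts or the imaginary parts of the numbers $\omega^{ij}$ have squares adding up to at least $n/6$. We apply Lemma \ref{esseen} to that part, using $\min\{a^2x^2,\lambda^2\}\ge a^2\min\{x^2,\lambda^2\}$ for $|a|\le1$. For $t>0$ this gives
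\begin{equation}\label{anti}
\PP(|P(j)|\le t)+\PP(|Q(j)|\le t)\le\frac{Ct}{\sqrt{H(t\sqrt n)}}.
\end{equation}
If $\E\xi^2=\infty$, then $H(\lambda)\to\infty$ as $\lambda\to\infty$. The right side of (\ref{anti}) then tends to zero for each fixed $t$, and (\ref{large}) follows by letting $t$ grow slowly with $n$.

Suppose instead that $\E\xi^2<\infty$ and $\mu\ne0$. We have $\sum_{i\in I}\omega^{ij}=0$ and $n/q=3/2+O(1/n)$, and each $j\in\Theta$ is odd. Hence, for large $n$,
\begin{equation*}
|\E Q(j)|=\frac{|\mu|}{\sqrt n}\left|\frac{\sin(\pi jn/q)}{\sin(\pi j/q)}\right|\ge\frac{|\mu|n^{1/4}}{6\pi}.
\end{equation*}
The variance of $Q(j)$ is at most that of $\xi$. We apply Chebyshev's inequality to $Q(j)$, and (\ref{anti}) with $t=n^{-1/8}$ to $P(j)$, noting that $H(n^{3/8})\ge H(1)>0$. This proves (\ref{large}) with $R_n=|\mu|n^{1/8}/(6\pi)$, and the probability there is $O(n^{-1/8})$.

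\textbf{Step 2: Random Shifts.} Call a sensing vector \emph{good} if $|2\xi_1\xi_n|\le\sqrt{R_n}$ and $|F|\ge R_n$ on at least half of $\Theta$. By (\ref{large}) and Markov's inequality, the probability $\pi_n$ of being good tends to one. In the case of finite variance, $1-\pi_n=O(n^{-1/8})$.

Shift the coordinates of $\pp_k$ in $I$ cyclically by $a_k$, where $a_1,\ldots,a_m$ are independent, uniform modulo $q$, and independent of the sensing vectors. This does not change the joint law of the sensing vectors. It leaves $b_k=2\xi_{k,1}\xi_{k,n}$ and the function $A_k$ in (\ref{split}) unchanged, and it multiplies $F_k(j)$ by $\omega^{a_kj}$.

Condition on the unshifted vectors, suppose that all of them are good, and apply Lemma \ref{riesz}. Whenever it provides $\psi$, the matrix
\begin{equation*}
\Z:=\frac1N\sum_{j\in\Theta}\psi(j)\pmb{C}_{j/q}\in\mT
\end{equation*}
has the same measurements as $\X_\star$ under the shifted vectors, while $\norm{\Z}_*\le1<\norm{\X_\star}_*$. Therefore, for large $n$,
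\begin{equation}\label{fail}
\PP\big(\X_\star\ \text{does not solve (\ref{model}) with $\eta=0$}\big)\ge\pi_n^m\Big(1-\frac{Cm^8e^{512m/R_n}}{n^{1/4}}\Big).
\end{equation}

\textbf{Step 3: Conclusion.} Fix any $L>0$, and take $r=2$ and $m=\lceil2L\log(en/2)\rceil$. Then $m^8e^{512m/R_n}=n^{o(1)}$ and $\pi_n^m=e^{-o(m)}$. For every $c>0$, the right side of (\ref{fail}) thus exceeds $e^{-cm}$ once $n$ is large. Hence (ii) fails.

Finally, let $\E\xi^2<\infty$, $\mu\ne0$ and $m\le n^{1/40}$. Then $m(1-\pi_n)$, $m/R_n$ and $m^8/n^{1/4}$ all tend to zero, so the right side of (\ref{fail}) tends to one.\qed

\end{document}
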